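\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage{hyperref}

\newtheorem{remark}{Remark}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assump}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\allowdisplaybreaks

\begin{document}
\title{A short proof of the error estimates for a sampling scheme on submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The conditional probability measure on a level set of a map $\xi:\R^d\to\R^k$
can be sampled by alternating an Euler step in $\R^d$ with a projection along
the gradient flow of $|\xi|^2/2$. Zhang proved long time error estimates for
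this scheme, and Sharma and Zhang later simplified and extended the analysis.
Both proofs rest on a computation of the second derivatives of the projection.
We give a short proof in which neither the projection nor the flow map is
differentiated. The test function is replaced by an explicit cubic polynomial
in $\xi$ that is almost constant along the flow, and consistency follows by
taking the trace of one matrix equation. We also show by an example that the
estimates can fail when $\xi$ is only $C^2$.
\end{abstract}

\section{Introduction}
\label{sec-intro}

Free energy calculations and the model reduction of diffusion processes both
call for averages over the level set $\Sigma=\xi^{-1}(\mathbf 0)$ of a reaction
coordinate $\xi:\R^d\to\R^k$, $1\le k<d$; see~\cite{CLV,LRS}. The quantity to
be computed is $\overline f=\int_\Sigma f\,d\mu_1$, where
\begin{equation}
  d\mu_1=\frac1Z\,e^{-\beta U}\big[\det(\nabla\xi^T\nabla\xi)\big]^{-1/2}\,d\nu
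  \label{mu1}
\end{equation}
is the conditional probability measure. Here $\beta>0$, $U$ is a potential,
$\nabla\xi$ is the $d\times k$ matrix with columns $\nabla\xi_\alpha$, and
$\nu$ is the Euclidean surface measure on $\Sigma$.

Zhang~\cite{Z} proposed the following method. Choose a matrix field $\sigma$
and put $a=\sigma\sigma^T$ and $b=-a\nabla U+\beta^{-1}\dv a$, where
$(\dv a)_i=\sum_j\partial_ja_{ij}$. Given $x^{(0)}\in\Sigma$, a step-size
$h>0$ and independent standard Gaussian vectors $\eta^{(l)}$, set
\begin{equation}
  x^{(l+1)}=\Theta\Big(x^{(l)}+h\,b(x^{(l)})
     +\sqrt{2\beta^{-1}h}\,\sigma(x^{(l)})\,\eta^{(l)}\Big),
  \qquad
  \widehat f_n=\frac1n\sum_{l=0}^{n-1}f(x^{(l)}).
  \label{scheme}
\end{equation}
The projection $\Theta(x)$ is the limit, as $s\to\infty$, of the flow
\begin{equation}
  \frac{d\varphi(x,s)}{ds}=-(a\nabla F)(\varphi(x,s)),\qquad
  \varphi(x,0)=x,\qquad F=\tfrac12|\xi|^2 .
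  \label{flow}
\end{equation}
The main theorem of~\cite{Z} (Theorem~2 in the arXiv numbering, which we use
throughout) states that, with $T=nh$, the estimator $\widehat f_n$ has bias
$O(h+T^{-1})$, mean square error $O(h^2+T^{-1})$ and pathwise error
$O(h+T^{-1/2+\epsilon})$.

The proof in~\cite{Z} has three parts. A diffusion on $\Sigma$ with invariant
measure $\mu_1$ is found by computing a Laplace--Beltrami operator in ambient
coordinates. The first and second derivatives of $\Theta$ are then obtained
from the variational equations of~\eqref{flow} and a differentiated
eigenbasis. Finally, a Taylor expansion splits the error into six martingales
and four remainders. Sharma and Zhang~\cite{SZ} shortened the first part and
replaced the eigenbasis by matrix exponentials. Their proof, the simplest we
know of, still passes through a formula for the second derivatives of $\Theta$,
derived by analysing the flow. This leads to two questions.

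\medskip
(Q1) \textit{Can the estimates be proved without differentiating $\Theta$ or
$\varphi$?}

\smallskip
(Q2) \textit{Is it enough for $\xi$ to be $C^2$?}
\medskip

Our main contribution is a positive answer to (Q1). In Theorem~\ref{thm-main}
we prove all three estimates, for general $a$ and Gaussian noise. The only
property of the flow that we need, apart from its equation, is the exponential
decay of $|\xi|$. Along the way we reprove the other principal result
of~\cite{Z}, the construction of the ergodic SDEs (Theorem~\ref{thm-sde}). No
result of~\cite{Z,SZ} is used.

Question (Q2) concerns the hypotheses. The abstract of~\cite{Z} takes $\xi$ to
be smooth, and the proof there uses four derivatives of $\Theta$, but
Assumption~2 of~\cite{Z} only asks for $\xi\in C^2$. Section~\ref{sec-example}
shows that the error estimates are false under that literal reading. We
therefore present the proof for smooth $\xi$. Proposition~\ref{prop-reg}
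records that $C^{4,\gamma}$ is enough for the estimates and that $C^2$ is
enough for the SDEs.

The idea of the proof is as follows. One step of the scheme sees a test
function $g$ only through $g\circ\Theta$, at a distance of order $\sqrt h$ from
$\Sigma$. An error $O(|\xi|^4)$ in $g\circ\Theta$ is therefore harmless. Since
$g\circ\Theta$ is the extension of $g|_\Sigma$ that is constant along the flow,
we look for a cubic polynomial $u$ in $\xi$ with $u=g$ on $\Sigma$ and
$a\nabla F\cdot\nabla u=O(|\xi|^4)$. Its coefficients are given by a one-line
recursion. On $u$, the scheme acts as the ordinary Euler method.

Several ingredients come from earlier work. The use of the Poisson equation,
and the dyadic argument for the pathwise bound, are due to Mattingly, Stuart
and Tretyakov~\cite{MST}. Integrating by parts in $\R^d$ and then concentrating
on $\Sigma$, as in Lemma~\ref{lem-poisson}, is the idea of~\cite{SZ}. That
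$\Theta$ is constant along the flow is the basis of Katzenberger's
method~\cite{K}. The derivatives of such limit maps are studied
in~\cite{F,FKV}, and are expressed through Lyapunov equations
in~\cite{PR,LWA}; equation~\eqref{lyapunov} below is of this kind. Our
recursion is an instance of the classical homological equations of normal form
theory~\cite{A}, used in the manner of perturbed test functions~\cite{Ku}. What
we add is the replacement of $g\circ\Theta$ by a finite expansion in $\xi$
itself, and the observation that the trace of~\eqref{lyapunov} produces the
generator directly in divergence form.

Section~\ref{sec-sde} treats the diffusion on $\Sigma$ and its Poisson
equation. Section~\ref{sec-scheme} states the results on the scheme, which are
proved in Appendix~\ref{app-proofs}. The example is in
Section~\ref{sec-example}, and Section~\ref{sec-conclusion} concludes.
Appendix~\ref{app-reg} deals with finite smoothness. Unless we say otherwise,
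the following assumptions are in force.

\begin{assump}
  The functions $U:\R^d\to\R$ and $\sigma:\R^d\to\R^{d\times d}$ are smooth,
  and $\sigma(x)$ is invertible for every $x$.
\end{assump}
\begin{assump}
  The map $\xi$ is smooth, $\Sigma$ is compact and connected, and $\nabla\xi$
  has rank $k$ on $\Sigma$.
\end{assump}

\section{Ergodic SDEs on $\Sigma$ and the Poisson equation}
\label{sec-sde}

Let $D$ be the open set on which $\nabla\xi$ has rank $k$. On $D$ define
\[
  \Psi=\nabla\xi^Ta\nabla\xi,\qquad
  P=\mathrm{id}-a\nabla\xi\,\Psi^{-1}\nabla\xi^T,\qquad B=Pa .
\]
The matrix $\Psi$ is positive definite, $P$ is a projection onto
$\ker\nabla\xi^T$, and $B$ is symmetric. Hence
\begin{equation}
  \nabla\xi^TP=0,\qquad B=(P\sigma)(P\sigma)^T,\qquad
  \ker B=\operatorname{range}\nabla\xi .
  \label{B-facts}
\end{equation}
We work with the two operators
\[
  \cL_0g=\frac{e^{\beta U}}{\beta}\dv\big(e^{-\beta U}a\nabla g\big)
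        =b\cdot\nabla g+\frac1\beta\,a:\nabla^2g,
  \qquad
  \cL g=\frac{e^{\beta U}}{\beta}\dv\big(e^{-\beta U}B\nabla g\big).
\]
Fix a bounded open set $\Omega_0\supset\Sigma$ with
$\overline{\Omega}_0\subset D$, and put
\[
  \rho=\min_{\partial\Omega_0}|\xi|>0,\qquad
  \Omega=\{x\in\Omega_0:|\xi(x)|<\rho\}.
\]
Smooth functions on $\Sigma$ are tacitly extended to smooth functions on
$\R^d$.

\begin{lemma}
  \label{lem-poisson}
  For smooth functions $g$ and $v$,
  \begin{equation}
    -\int_\Sigma v\,\cL g\,d\mu_1
    =\cE(g,v):=\frac1\beta\int_\Sigma B\nabla g\cdot\nabla v\,d\mu_1 .
    \label{ibp}
  \end{equation}
  For every $f\in C^\infty(\Sigma)$ there is a smooth $\psi$ with
  $\cL\psi=f-\overline f$ on $\Sigma$.
\end{lemma}

\begin{proof}
  Let $\chi_\epsilon$ be a smooth probability density on $\R^k$ supported in
  $\{|z|\le\epsilon\}$, where $\epsilon<\rho$. Then $\chi_\epsilon(\xi)$ has
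  compact support in $\Omega$. Since $\nabla\xi^TB=0$,
  \[
    0=\int_\Omega\dv\big(\chi_\epsilon(\xi)\,v\,e^{-\beta U}B\nabla g\big)\,dx
     =\int_\Omega\chi_\epsilon(\xi)
       \big(\beta v\,\cL g+B\nabla g\cdot\nabla v\big)e^{-\beta U}dx .
  \]
  For continuous $H$, the co-area formula gives
  $\int_\Omega\chi_\epsilon(\xi)He^{-\beta U}dx\to Z\int_\Sigma H\,d\mu_1$ as
  $\epsilon\to0$. This proves~\eqref{ibp}.

  By~\eqref{B-facts}, at each point of $\Sigma$ the matrix $B$ vanishes on the
  normal space and is positive definite on the tangent space. Thus $\cE$
  depends only on restrictions to $\Sigma$, and $\cE(g,g)$ is comparable to the
  Dirichlet integral of $g$ on $\Sigma$. As $\Sigma$ is compact and connected,
  $\cE$ is coercive on the functions in $H^1(\Sigma)$ with mean zero. The
  Lax--Milgram theorem gives $\psi\in H^1(\Sigma)$ such that
  $\cE(\psi,v)=-\int_\Sigma(f-\overline f)v\,d\mu_1$ for all
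  $v\in H^1(\Sigma)$. In local coordinates this is a uniformly elliptic equation
  with smooth data, so $\psi$ is smooth~\cite[Chapter~8]{GT}. Now~\eqref{ibp}
  shows that $\cL\psi=f-\overline f$ on $\Sigma$.
\end{proof}

Only Lemma~\ref{lem-poisson} is needed for the error estimates. It also yields
\cite[Theorem~1]{Z}, without the Bakry--\'Emery condition assumed there.

\begin{thm}
  \label{thm-sde}
  The solution of the It\^o SDE
  \begin{equation}
    dX_s=\big(-B\nabla U+\beta^{-1}\dv B\big)(X_s)\,ds
         +\sqrt{2\beta^{-1}}\,(P\sigma)(X_s)\,dW_s,\qquad X_0\in\Sigma,
    \label{sde}
  \end{equation}
  stays on $\Sigma$ for all times, and $\mu_1$ is its only invariant
  probability measure on $\Sigma$. If $U$ in~\eqref{sde} is replaced by
  $U-\frac1{2\beta}\ln\det(\nabla\xi^T\nabla\xi)$, the same holds for the
  probability measure $\mu_2$ proportional to $e^{-\beta U}\nu$.
\end{thm}

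\begin{proof}
  By~\eqref{B-facts}, the generator of~\eqref{sde} is $\cL$, and on $D$ we have
  $\cL\xi_\alpha=0$ and $\nabla\xi^TP\sigma=0$. It\^o's formula gives
  $d\xi(X_s)=0$, so $X_s$ never leaves $\Sigma$. A Feller process on a compact
  space has an invariant probability measure. If $\pi$ is any such measure and
  $f$ is smooth, then
  $\int_\Sigma(f-\overline f)\,d\pi=\int_\Sigma\cL\psi\,d\pi=0$. Hence
  $\pi=\mu_1$. Finally, the stated change of $U$ turns~\eqref{mu1} into
  $\mu_2$.
\end{proof}

\section{Error estimates for the numerical scheme}
\label{sec-scheme}

We first specify the projection. There is $\lambda>0$ with
$\Psi\ge\lambda\,\mathrm{id}$ on $\overline\Omega_0$. Along~\eqref{flow} we
have $\frac{d}{ds}|\xi|^2=-2\,\xi\cdot\Psi\xi$. An orbit starting in $\Omega$
therefore cannot reach $\partial\Omega_0$. It stays in $\Omega$, and
\begin{equation}
  |\xi(\varphi(y,s))|\le e^{-\lambda s}|\xi(y)|,\qquad y\in\Omega,\ s\ge0 .
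  \label{decay}
\end{equation}
Its speed is $O(|\xi|)$, so it converges to a point of $\Sigma$. From now on,
$\Theta:\R^d\to\Sigma$ is \emph{any Borel map that equals this limit on
$\Omega$}. This includes the setting of~\cite{Z}, where the limit is assumed to
exist and to lie in $\Sigma$ for all starting points.

The next proposition takes the place of the formulas for the derivatives of
$\Theta$ in~\cite{Z,SZ}.

\begin{prop}
  \label{prop-u}
  For every smooth $g$ there are $u\in C_c^\infty(\R^d)$ and $C>0$ such that
  \begin{enumerate}
    \item $u=g$ and $\cL_0u=\cL g$ on $\Sigma$;
    \item $|g(\Theta(x+\delta))-u(x+\delta)|\le C|\delta|^4$ for all
      $x\in\Sigma$ and $\delta\in\R^d$.
  \end{enumerate}
\end{prop}

With it we obtain the main theorem of~\cite{Z}.

\begin{thm}
  \label{thm-main}
  Let $f\in C^\infty(\Sigma)$, let $\widehat f_n$ be given by~\eqref{scheme},
  and put $T=nh$. There is a constant $C$, independent of $h$, $n$ and
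  $x^{(0)}$, for which the following hold.
  \begin{enumerate}
    \item $|\E\widehat f_n-\overline f|\le C\big(h+\frac1T\big)$.
    \item $\E|\widehat f_n-\overline f|^2\le C\big(h^2+\frac1T\big)$.
    \item For each $h>0$ and $0<\epsilon<\frac12$ there is an almost surely
      finite random variable $\zeta>0$ such that, almost surely,
      \[
        |\widehat f_n-\overline f|\le Ch+\frac{\zeta}{T^{1/2-\epsilon}}
        \qquad\text{for all } n\ge1 .
      \]
      Moreover, $\E\zeta^2\le C/\epsilon$.
  \end{enumerate}
\end{thm}

In~\cite{MST,Z} the variable $\zeta$ comes from the Borel--Cantelli lemma and
is called almost surely bounded, which means almost surely finite. The sharper
mean square bound \cite[Corollary~2]{Z} follows from the same proof.

\begin{corollary}
  \label{cor-gap}
  Suppose that $K>0$ and $\Var_{\mu_1}(g)\le K^{-1}\cE(g,g)$ for all smooth
  $g$. For every $C_1>1$ there is $C_2$, independent of $h$ and $n$, such that
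  \[
    \E|\widehat f_n-\overline f|^2\le\frac{2C_1\Var_{\mu_1}(f)}{KT}
      +C_2\Big(h^2+\frac hT+\frac1{T^2}\Big).
  \]
\end{corollary}

These three statements are proved in Appendix~\ref{app-proofs}. The next one,
proved in Appendix~\ref{app-reg}, relaxes the smoothness of $\xi$.

\begin{prop}
  \label{prop-reg}
  Theorem~\ref{thm-main} and Corollary~\ref{cor-gap} remain true if
  $\xi\in C^{4,\gamma}$ and $f\in C^{2,\gamma}(\Sigma)$ for some
  $\gamma\in(0,1)$. Theorem~\ref{thm-sde} remains true, for weak solutions, if
  $\xi\in C^2$.
\end{prop}

\begin{remark}[Geodesic projection]
  Theorem~3 of~\cite{Z} concerns the scheme in which $\Theta$ is replaced by
  the nearest point projection $\Pi$ for the Riemannian metric $a^{-1}$. It is a
  special case of Theorem~\ref{thm-main}. Indeed, the columns of
  $N=a\nabla\xi\,\Psi^{-1/2}$ form an orthonormal normal frame along $\Sigma$
  for this metric. By the tubular neighbourhood theorem,
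  $\widetilde\xi(\exp_p(N(p)z))=z$ defines a smooth map near $\Sigma$, and
  $|\widetilde\xi|$ is the distance to $\Sigma$. The flow~\eqref{flow} for
  $\widetilde\xi$ runs along normal geodesics, so its limit is $\Pi$. Our proofs
  use the reaction coordinate only near $\Sigma$, so they apply to
  $\widetilde\xi$. On $\Sigma$ we have
  $\nabla\widetilde\xi=\nabla\xi\,\Psi^{-1/2}$. The sampled measure is therefore
  proportional to
  $e^{-\beta U}[\det\Psi/\det(\nabla\xi^T\nabla\xi)]^{1/2}\nu$.
\end{remark}

\section{An example with a $C^2$ reaction coordinate}
\label{sec-example}

We now answer (Q2). Take $d=3$, $k=1$, $\sigma=\mathrm{id}$, $U=0$ and
$\beta=1$. Write $r=|x|$ and $t=x_1/r$. Choose $w\in C^2(\R)$, supported in
$[1,2]$, with $|w'|\le\frac12$ and $w(r)=(r-1)_+^{5/2}$ near $r=1$. Put
\[
  \xi(x)=\tfrac12(r^2-1)+w(r)\,t .
\]
Then $\xi\in C^2(\R^3)$, and $\partial_r\xi>0$ for $r>0$. Hence $\Sigma$ is the
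unit sphere, and the flow converges to $\Sigma$ from every $x\ne0$. On $\Sigma$
we have $\nabla\xi=x$, so $\mu_1$ is uniform.

Along an orbit near $\Sigma$,
\[
  \frac{dt}{dr}=\frac{w(r)(1-t^2)}{r^2\,(r+w'(r)\,t)}
     =(r-1)_+^{5/2}(1-t^2)\big(1+O(|r-1|)\big).
\]
Integrating to $r=1$ shows that the first component of $\Theta$ is
$t-\frac27(r-1)_+^{7/2}(1-t^2)+O(|r-1|^4)$. Let $v\in C_c^\infty(\R^3)$ equal
$t$ near $\Sigma$. For $x\in\Sigma$ and $\delta\in\R^3$ we obtain
\[
  \Theta_1(x+\delta)=v(x+\delta)-\tfrac27(x\cdot\delta)_+^{7/2}(1-x_1^2)
     +O(|\delta|^4);
\]
for $|\delta|$ bounded away from zero this is trivial. Now put
$\delta=\sqrt{2h}\,\eta$. Since $\Delta v=-2x_1$ on $\Sigma$,
\[
  \E\,\Theta_1(x+\sqrt{2h}\,\eta)-x_1
    =-2h\,x_1-\kappa\,h^{7/4}(1-x_1^2)+O(h^2),\qquad
  \kappa=\tfrac27\,\E(\sqrt2\,\eta_1)_+^{7/2}>0 .
\]
Let $f(x)=x_1$ and $g(x)=1-x_1^2$. Summing along the chain and dividing by $T$
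gives
\[
  2\,\E\widehat f_n+\kappa\,h^{3/4}\,\E\widehat g_n=O(h+T^{-1}).
\]
Here $\overline f=0$ and $\overline g=\frac23$. Each of the three estimates in
Theorem~\ref{thm-main} implies
$\limsup_n|\E\widehat f_n-\overline f|\le Ch$, the third by Fatou's lemma. If
one of them held for both $f$ and $g$, we would get
$\frac23\kappa h^{3/4}=O(h)$ as $h\to0$, which is false. So each of the three
estimates fails for this $\xi$.

\section{Conclusions}
\label{sec-conclusion}

The error estimates for the scheme~\eqref{scheme} follow from an integration by
parts, an explicit approximate first integral of the flow, and one martingale.
The argument needs no curvature computations and no regularity theory for the
limit map. It also shows that the behaviour of $\Theta$ away from $\Sigma$ is
irrelevant. We have not determined the least smoothness of $\xi$ that gives a
bias of order $h$: the class $C^2$ is not sufficient, while $C^{4,\gamma}$ is.

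\appendix
\section{Proofs in Section~\ref{sec-scheme}}
\label{app-proofs}

Repeated Greek indices are summed from $1$ to $k$.

\begin{proof}[Proof of Proposition~\ref{prop-u}]
  \emph{Construction.}
  Introduce the derivations $G_\alpha=(a\nabla\xi_\alpha)\cdot\nabla$ and
  $V=(a\nabla F)\cdot\nabla=\xi_\alpha G_\alpha$. Then $V\xi=\Psi\xi$. For a
  smooth tensor field $c:D\to(\R^k)^{\otimes m}$, let $Gc$ be the tensor field
  with entries
  $(Gc)_{\alpha_0\alpha_1\dots\alpha_m}=G_{\alpha_0}c_{\alpha_1\dots\alpha_m}$.
  The product rule gives
  \begin{equation}
    V\langle c,\xi^{\otimes m}\rangle
    =\langle\Psi_mc,\xi^{\otimes m}\rangle
     +\langle Gc,\xi^{\otimes(m+1)}\rangle ,
    \label{product}
  \end{equation}
  where $\Psi_0=0$ and $\Psi_m$ is the sum of the $m$ operators that apply
  $\Psi$ to one index. For $m\ge1$ the operator $\Psi_m$ is positive definite.
  We may therefore define
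  \begin{equation}
    c_0=g,\qquad c_m=-\Psi_m^{-1}Gc_{m-1}\quad(m=1,2,3),\qquad
    u=\sum_{m=0}^3\langle c_m,\xi^{\otimes m}\rangle .
    \label{recursion}
  \end{equation}
  By~\eqref{product}, the sum for $Vu$ telescopes:
  \begin{equation}
    Vu=\langle Gc_3,\xi^{\otimes4}\rangle .
    \label{Vu}
  \end{equation}
  We multiply $u$ by a cutoff in $C_c^\infty(D)$ that equals $1$ near
  $\overline\Omega$, and keep the name $u$.

  \emph{First assertion.}
  Clearly $u=g$ on $\Sigma$. The cases $m=1$ and $m=2$ of~\eqref{recursion}
  give
  \begin{gather}
    B\nabla g=a\nabla g+c_{1,\alpha}\,a\nabla\xi_\alpha ,\label{first}\\
    \Psi c_2+c_2\Psi=-Gc_1,\qquad\text{and hence}\qquad
    2\tr(\Psi c_2)=-G_\alpha c_{1,\alpha}.\label{lyapunov}
  \end{gather}
  Apply the rule
  $\cL_0(pq)=p\,\cL_0q+q\,\cL_0p+\frac2\beta\,a\nabla p\cdot\nabla q$ to the
  terms of $u$, and evaluate on $\Sigma$, where $\xi=0$. The cubic term
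  contributes nothing, and we find
  \begin{align*}
    \cL_0u
    &=\cL_0g+c_{1,\alpha}\,\cL_0\xi_\alpha+\frac2\beta\,G_\alpha c_{1,\alpha}
       +\frac2\beta\tr(\Psi c_2)\\
    &=\cL_0g+c_{1,\alpha}\,\cL_0\xi_\alpha+\frac1\beta\,G_\alpha c_{1,\alpha}
       &&\text{by~\eqref{lyapunov}}\\
    &=\frac{e^{\beta U}}\beta
       \dv\Big(e^{-\beta U}\big(a\nabla g+c_{1,\alpha}\,a\nabla\xi_\alpha\big)\Big)
     =\cL g &&\text{by~\eqref{first}.}
  \end{align*}

  \emph{Second assertion.}
  For $y\in\Omega$ we have $g(\Theta(y))=u(\Theta(y))$. Thus~\eqref{Vu}
  and~\eqref{decay} yield
  \[
    |u(y)-g(\Theta(y))|=\Big|\int_0^\infty(Vu)(\varphi(y,s))\,ds\Big|
       \le C|\xi(y)|^4 .
  \]
  There is $\delta_0>0$ such that $x+\delta\in\Omega$ and
  $|\xi(x+\delta)|\le C|\delta|$ whenever $x\in\Sigma$ and
  $|\delta|\le\delta_0$. This proves the claim for such $\delta$. For
  $|\delta|>\delta_0$ it holds because $u$ and $g\circ\Theta$ are bounded.
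\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
  If $h>1$ or $T<1$, the estimates follow from
  $|\widehat f_n-\overline f|\le2\max|f|$, provided that we take
  $\zeta\ge2\max|f|$. So let $h\le1\le T$. All $O(\cdot)$ terms below are
  bounded by deterministic constants, uniformly on $\Sigma$.

  \emph{One step.}
  For $x\in\Sigma$ put $\delta=h\,b(x)+\sqrt{2\beta^{-1}h}\,\sigma(x)\eta$, and
  let $Qg(x)=\E\,g(\Theta(x+\delta))$ be the transition operator of the chain.
  We have $\E\delta=hb$ and $\E\,\delta\delta^T=2\beta^{-1}ha+O(h^2)$, and the
  third and fourth moments of $\delta$ are $O(h^2)$. For smooth $g$,
  Proposition~\ref{prop-u} and Taylor's formula for $u$ give
  \begin{equation}
    Qg(x)=\E\,u(x+\delta)+O(h^2)=u(x)+h\,\cL_0u(x)+O(h^2)
         =g(x)+h\,\cL g(x)+O(h^2).
    \label{one-step}
  \end{equation}

  \emph{Summation.}
  Take $\psi$ from Lemma~\ref{lem-poisson} and consider the martingale
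  \[
    M_n=\sum_{l=0}^{n-1}\big(\psi(x^{(l+1)})-Q\psi(x^{(l)})\big).
  \]
  By~\eqref{one-step}, $Q\psi=\psi+h(f-\overline f)+O(h^2)$. Hence
  $M_n=\psi(x^{(n)})-\psi(x^{(0)})-T(\widehat f_n-\overline f)+O(hT)$, and so
  \begin{equation}
    \Big|\widehat f_n-\overline f+\frac{M_n}T\Big|\le C\Big(h+\frac1T\Big).
    \label{decomposition}
  \end{equation}
  Applying~\eqref{one-step} to $\psi^2$ as well, we see that the conditional
  variance of an increment of $M$ is $Q(\psi^2)-(Q\psi)^2=h\Gamma+O(h^2)$, where
  $\Gamma=\cL(\psi^2)-2\psi\cL\psi$. Therefore
  \begin{equation}
    \E M_n^2=T\big(\E\widehat\Gamma_n+O(h)\big)\le CT .
    \label{variance}
  \end{equation}
  The first two estimates follow from~\eqref{decomposition}, $\E M_n=0$
  and~\eqref{variance}.

  For the third, define $\zeta_0\ge0$ by
  \[
    \zeta_0^2=\sum_{j=0}^\infty2^{-j(1+2\epsilon)}\max_{n:\,nh\le2^j}M_n^2 .
  \]
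  Doob's $L^2$ inequality and~\eqref{variance} give
  $\E\zeta_0^2\le C\sum_j2^{-2\epsilon j}\le C/\epsilon$. Choosing $j$ with
  $T\le2^j<2T$, we get $|M_n|\le2\zeta_0T^{1/2+\epsilon}$.
  By~\eqref{decomposition}, the third estimate holds with $\zeta=2\zeta_0+C$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-gap}]
  Again we may assume $h\le1\le T$. By~\eqref{ibp},
  $\overline\Gamma=2\,\cE(\psi,\psi)$ and
  \[
    \cE(\psi,\psi)=-\int_\Sigma(f-\overline f)(\psi-\overline\psi)\,d\mu_1
      \le\big(\Var_{\mu_1}(f)\,K^{-1}\cE(\psi,\psi)\big)^{1/2}.
  \]
  Thus $\overline\Gamma\le2\Var_{\mu_1}(f)/K$. The first estimate of
  Theorem~\ref{thm-main}, applied to $\Gamma$, turns~\eqref{variance} into
  $\E M_n^2\le T\big(\overline\Gamma+C(h+T^{-1})\big)$. Now
  use~\eqref{decomposition} and the inequality
  $(p+q)^2\le C_1p^2+\frac{C_1}{C_1-1}q^2$.
\end{proof}

\section{Reaction coordinates of finite smoothness}
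\label{app-reg}

This appendix is not needed when $\xi$ is smooth. Note that the proof
of~\eqref{ibp} only requires $\xi,g\in C^2$ and $v\in C^1$.

\begin{proof}[Proof of Proposition~\ref{prop-reg}]
  Let $\xi\in C^{4,\gamma}$ and $f\in C^{2,\gamma}(\Sigma)$. In local
  coordinates, the equation for $\psi$ is in divergence form with
  $C^{3,\gamma}$ coefficients. Schauder theory~\cite[Chapters~6 and~8]{GT} gives
  $\psi\in C^{4,\gamma}$, and then
  $\Gamma=2\beta^{-1}B\nabla\psi\cdot\nabla\psi\in C^{3,\gamma}$. It remains to
  prove~\eqref{one-step} for $g\in C^4$.

  In~\eqref{recursion} we now have $c_m\in C^{4-m}$. Thus $u\in C^1$, and both
  \eqref{Vu} and the second assertion of Proposition~\ref{prop-u} still hold.
  For $x\in\Sigma$, let $u_x$ be obtained from $u$ by replacing each $c_m$ with
  its Taylor polynomial of degree $3-m$ at $x$, keeping the cutoff. Since
  $\xi(x+\delta)=O(|\delta|)$ for small $\delta$, we have
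  $u(x+\delta)=u_x(x+\delta)+O(|\delta|^4)$. The functions $u_x$ are bounded in
  $C^4$, uniformly in $x$. The computation of $\cL_0u$ at $x$ involves only the
  derivatives of $c_m$ at $x$ of order at most $2-m$, so
  $\cL_0u_x(x)=\cL g(x)$. Hence~\eqref{one-step} follows with $u_x$ in place of
  $u$.

  Now let $\xi\in C^2$. As before, every weak solution of~\eqref{sde} stays on
  $\Sigma$. By~\eqref{ibp}, in a $C^2$ chart of $\Sigma$ the operator $\cL$ has
  the form $m^{-1}\dv(A\nabla\,\cdot\,)$, where $m>0$ and the positive definite
  matrix $A$ are $C^1$. Its coefficients are therefore continuous and it is
  nondegenerate, so its martingale problem is well posed and defines a Feller
  process~\cite{SV}. For $f\in C^1(\Sigma)$, the weak solution $\psi$ is
  $C^1$~\cite[Section~8.11]{GT}. Using a partition of unity and mollifying in
  charts, we obtain $\psi_j\in C^2(\Sigma)$ with $\cL\psi_j\to f-\overline f$
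  uniformly. Here we use Friedrichs' commutator lemma: if $A\in C^1$, the vector
  field $v$ is continuous with compact support, and a subscript $\epsilon$
  denotes mollification, then
  $\dv\big(Av_\epsilon-(Av)_\epsilon\big)\to0$ uniformly. Every invariant
  probability measure $\pi$ thus satisfies
  $\int(f-\overline f)\,d\pi=\lim_j\int\cL\psi_j\,d\pi=0$, and $\pi=\mu_1$. Only
  $U\in C^1$ was used, so the statement about $\mu_2$ follows too.
\end{proof}

\renewcommand{\refname}{\large References}
\end{document}
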